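# Fast-forwarding exchangeable sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every exchangeable sequence of real random variables can be fast-forwarded. Given black-box access to its predictive probabilities, one can sample the histogram of its first $N$ terms exactly, in expected time polynomial in $\log N$ and the number of distinct values. It follows that on a finite alphabet, a polynomial-time predictive rule yields an exact sampler for the de Finetti measure that runs in expected polynomial time. Such a process can therefore be rewritten as an efficient procedure with no mutable state. No regularity of the de Finetti measure is assumed.

## 1. Introduction

An exchangeable sequence can be generated in two ways. One may draw each term from its conditional distribution given the earlier terms, as in Pólya's urn. Or, by de Finetti's theorem, one may draw a random measure $\nu$ once and then sample from it independently. Freer and Roy [13] proved that a program of the first kind can always be turned into one of the second kind. Their construction carries no bound on running time. The obvious alternative is to run the urn and read off the limiting frequencies. But $k$ bits of a frequency require about $4^k$ draws, and even then they are not known with certainty.

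We show that the passage from urn to measure can be made both efficient and exact. Our main theorem samples the histogram of $N$ draws from an arbitrary exchangeable urn without performing the draws. The expected cost is polynomial in $\log N$ and the number of distinct values, that is, in the length of the answer. From this we derive an efficient de Finetti theorem for finite alphabets, in which $k$ certain bits of $\nu$ cost time polynomial in $k$.

The proof rests on the log-convexity of posterior moments. By asking the urn about two histories that did not occur, we obtain a *proof* that the posterior distribution of an atom's mass is concentrated. Such proofs are almost always available. They allow a long block of draws to be replaced by a single step of rejection sampling.

### 1.1. Efficient Simulation of Exchangeable Processes

Whether programming languages need stateful exchangeable primitives, for reasons of computability or efficiency, is a basic question in probabilistic programming [1, 19]. Computability is settled positively for sequences [13, 14] and negatively for arrays [1].

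In statistics, running an urn forward to sample its limit is called predictive resampling [10, 12]. Its cost is linear in the number of draws, and the usual acceleration is a Gaussian approximation [11]. Parallel algorithms reduce the number of rounds, but not the total work [2, 16]. Exact batching is known for explicitly given population protocols [3]. We know of no earlier method that simulates a general urn exactly with fewer than $N$ calls, or that produces $k$ bits of its limit in time polynomial in $k$.

The closest work is that of Chen, Chewi, Daskalakis and Rakhlin [7]. They sample from Gaussian diffusion models to error $\varepsilon$ with $\mathrm{polylog}(1/\varepsilon)$ score evaluations, by rejection sampling with unbiased estimates of a log-likelihood ratio. Zhang, Li, Di and Gu [20] develop this approach for masked diffusion. We use the same rejection step, which comes from the exact simulation of diffusions [4]. Those two algorithms clip their estimates and are approximate. Our certificates make clipping unnecessary, and our blocks accommodate an unbounded supply of new values.

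We borrow three further ideas: integration along the diagonal of a multilinear extension [18], rare use of a slow branch to achieve exactness [15], and sampling the last exceptional time in advance [5].

## 2. de Finetti's Theorem and Urns

A sequence $X=\{X_i\}_{i\ge1}$ of real random variables is *exchangeable* when its distribution is invariant under finite permutations of the indices. By de Finetti's theorem [17, Chap. 1], $X$ is then conditionally i.i.d. given a random probability measure $\nu$, the *directing random measure*. The distribution of $\nu$ is the *de Finetti measure*.

A *histogram* is a finite multiset $c$ of reals. We write $c_x$ for the multiplicity of $x$, $|c|$ for the size, and $K(c)$ for the number of distinct values. Let $H_n$ be the histogram of $X_1,\dots,X_n$, and let $K_n=K(H_n)$.

**Definition 2.1 (Urn).** An *urn* for $X$ is a probability kernel $p$ from histograms to the reals such that, for all $n\ge 0$,
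$$\mathbb P[X_{n+1}\in\cdot\mid X_1,\dots,X_n]=p(\cdot\mid H_n)\quad\text{a.s.}$$
We write $p_x(c)=p(\{x\}\mid c)$.

Every exchangeable sequence has an urn. Informally, an urn runs in *polynomial time* if it can be evaluated quickly when multiplicities are written in binary. Section 3 gives the definition.

### 2.1. Examples

Pólya's urn on $\{0,1\}$ has $p_1(c)=(\alpha+c_1)/(\alpha+\beta+|c|)$. The Chinese restaurant process has $p_x(c)=c_x/(\alpha+|c|)$ for each value $x$ already seen, and otherwise draws a new value from a continuous base measure. For rational parameters and an efficiently samplable base measure, both run in polynomial time. Their de Finetti measures were found by hand. The theorems below need no such analysis.

Call $X$ *sparse* if $\mathbb E K_n^s\le(\log n)^{O(1)}$ for each fixed $s$. Sequences on a finite alphabet are sparse. So is the Chinese restaurant process, for which $K_n$ is a sum of independent indicators with total mean $O(\log n)$.

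### 2.2. The Main Theorems

**Theorem 2.2 (Fast-forwarding).** *There is a randomized algorithm that, given $N\ge2$ in binary and an urn for a real-valued exchangeable sequence $X$, outputs a histogram with exactly the distribution of $H_N$. If the urn runs in polynomial time with exponent $r$, then the expected running time is at most*
$$C\,\mathbb E\,(K_N+\log N)^C,$$
*where $C$ depends only on $r$.*

**Theorem 2.3 (Efficient de Finetti).** *Let $X$ be an exchangeable sequence on $\{1,\dots,d\}$ with a polynomial-time urn, and let $\theta=(\nu\{1\},\dots,\nu\{d\})$. There is a randomized algorithm that outputs rational vectors $y_1,y_2,\dots$ such that, almost surely,*
$$\|y_k-\tilde\theta\|_\infty\le2^{-k}\quad\text{for all }k,$$
*where $\tilde\theta$ has exactly the distribution of $\theta$. The first $k$ vectors take expected time $(dk)^{O(1)}$.*

*The same holds for the posterior distribution of $\theta$ given any histogram $c$ of positive probability, with an extra factor polynomial in $\log(|c|+2)$.*

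Here and below, constants in running times depend only on the exponent of the urn, unless stated otherwise.

**Corollary 2.4 (Infinitely many atoms).** *Let $X$ be sparse, with a polynomial-time urn. In expected time polynomial in $k$ (with the polynomial depending on $X$), one can sample a finitely supported probability measure $\tilde\nu$ such that:*

1. *$\tilde\nu$ can be coupled with $\nu$ so that $\mathbb E\,d_{\rm TV}(\tilde\nu,\nu)\le2^{-k}$;*
2. *$2^k$ conditionally independent draws from $\tilde\nu$ are within total variation distance $2^{-k}$ of $(X_1,\dots,X_{2^k})$.*

The exponents in our proofs are large, and we have not tried to reduce them. When $\nu$ is continuous we have $K_N=N$, and Theorem 2.2 gives no saving. Section 7.2 shows that no black-box algorithm can compute $\nu$ in polynomial time in that generality.

#### 2.2.1. Outline of the Proof

Suppose that $n$ terms have been drawn, and call a value *heavy* if it has appeared many times. In Section 4 we certify that the posterior masses of the heavy values are close to their empirical frequencies, and we bound the probability of the remaining values.

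In Section 5 we sample a block of up to $n/\mathrm{poly}(K_n,\log N)$ further draws, stopping early if a non-heavy value appears. We propose the block from the empirical distribution. For all but a set of extremely unlikely outcomes, the certificate gives a bounded unbiased estimator of the log-likelihood ratio. The unlikely outcomes are proposed separately, so rarely that we can afford to evaluate their probabilities one draw at a time. Polynomially many blocks reach time $N$.

In Section 6 we pass to the limit. We first sample a time after which the empirical frequencies never again move much, and then fast-forward conditionally on that event.

## 3. Efficient Representations

### 3.1. Representations of Urns

Algorithms have access to fair random bits. A histogram is stored as a list of distinct values with multiplicities in binary. The values themselves are tokens: we store them and pass them back to the urn, but never inspect them.

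**Definition 3.1 (Polynomial-time urn).** An urn *runs in polynomial time with exponent $r$* if it is given by two procedures.

- **(P)** On input $c$, a listed value $x$, and $k$, a deterministic procedure returns a rational within $2^{-k}$ of $p_x(c)$. It takes time at most $(K(c)+\log(|c|+1)+k+2)^r$.
- **(S)** On input $c$, a randomized procedure samples from $p(\cdot\mid c)$ conditioned on the result being unlisted, whenever that event has positive probability. Its expected time obeys the same bound with $k=0$.

On an alphabet of size $d$, we list all symbols from the start, allowing multiplicity zero, and read $K(c)$ as $d$. Then (S) is never needed. Both procedures are used only as black boxes.

### 3.2. Exact Sampling

We use three standard tools.

**Lemma 3.2.**

1. *Suppose a distribution on a countable set can be approximated, with total error $2^{-k}$, by a finite rational vector in time $(B+k)^s$, where $B\ge2$ and $s\ge1$. Then it can be sampled exactly in expected time $(B+s)^{O(s)}$.*
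2. *A multinomial distribution with $j$ trials and rational probabilities can be sampled exactly in expected time polynomial in $\log j$ and the length of the probability vector.*
3. *Given independent copies of a variable $Z\in[-1,1]$, one can flip a coin with heads probability $e^{\mathbb EZ-1}$, using two copies on average.*

*Proof.* For (1), allocate disjoint subintervals of $[0,1]$ according to increasing lower bounds on the masses. Read bits of a uniform variable until it is seen to lie in one of them. Round $k$ is reached with probability at most $(B+k)^{O(s)}2^{-k}$.

For (2), a multinomial is a sequence of binomials, and binomials can be sampled exactly in expected polylogarithmic time [6, 9].

For (3), draw $J\sim\mathrm{Poisson}(2)$ and flip $J$ coins with heads probabilities $(1+Z_l)/2$. All are heads with probability $e^{\mathbb EZ-1}$; see [4, 7]. ∎

### 3.3. Posteriors

Fix $n$, put $c=H_n$, and let $\pi$ be the conditional distribution of $\nu$ given $X_1,\dots,X_n$. Let $I$ be a set of values with $c_i\ge2$. For $i\in I$, the mass $\theta_i=\nu\{i\}$ is $\pi$-a.s. positive. For $a\in\mathbb Z^I$, write $\theta^a=\prod_i\theta_i^{a_i}$.

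**Lemma 3.3 (Bayes' rule).** *Almost surely, for every $a\in\mathbb Z^I$ with all $c_i+a_i\ge2$, we have $0<\mathbb E_\pi\theta^a<\infty$ and*
$$p(\cdot\mid c+a)=\frac{\mathbb E_\pi[\theta^a\,\nu(\cdot)]}{\mathbb E_\pi\theta^a}.$$

*Proof.* For $a\ge0$, condition on the next $|a|$ draws being a fixed ordering of $a$. This event has conditional probability $\mathbb E_\pi\theta^a>0$.

In general, write $a=a^+-a^-$ and delete $a^-$ from the history. There are finitely many possible sets of retained indices. For each, the retained terms are distributed, jointly with $\nu$, as an initial segment. So the first case applies to the shortened history and its posterior $\pi'$. It gives $\pi\propto\theta^{a^-}\pi'$ and $p(\cdot\mid c+a)\propto\mathbb E_{\pi'}[\theta^{a^+}\nu]$. The claim follows because each $\theta_i$ is $\pi'$-a.s. positive. ∎

We disregard the exceptional null set from now on.

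## 4. Certifying Posterior Concentration

Keep the notation of Section 3.3, and define
$$u_i=c_i/n,\qquad \xi_i=\log(\theta_i/u_i),\qquad \lambda_i=\lfloor\sqrt{c_i}\rfloor,\qquad F(a)=\log\mathbb E_\pi e^{\langle a,\xi\rangle}.$$
The function $F$ is convex and $F(0)=0$. By Lemma 3.3, the urn computes its discrete derivatives:
$$g_i(a):=\log\frac{p_i(c+a)}{u_i}=F(a+e_i)-F(a).\tag{1}$$
We also put $\psi(x)=e^x-1-x$, and note that $0\le\psi(x)\le x^2e^{|x|}$.

**Definition 4.1 (Pinned value).** A value $i$ with $c_i\ge9$ is *$D$-pinned* if
$$\lambda_i\,g_i(\lambda_ie_i)\le D\qquad\text{and}\qquad\lambda_i\,g_i(-\lambda_ie_i)\ge-D.$$

For $1\le D\le\lambda_i$, two calls to (P) with $O(\log n)$ bits of precision give a *$D$-test*. It accepts only $D$-pinned values, and it accepts all $(D/2)$-pinned values. Indeed, the thresholds $u_ie^{\pm D/\lambda_i}$ and $u_ie^{\pm D/(2\lambda_i)}$ differ by at least $1/(6n^2)$.

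**Lemma 4.2 (Soundness).** *If $i$ is $D$-pinned, then $\mathbb E_\pi e^{\pm\lambda_i\xi_i}\le e^D$.*

*Proof.* Put $f(s)=F(se_i)$ and $\lambda=\lambda_i$. By convexity, $f(\lambda)\le\lambda(f(\lambda+1)-f(\lambda))\le D$. Likewise $f(-\lambda)\le-\lambda(f(-\lambda+1)-f(-\lambda))\le D$. ∎

The next two lemmas hold for every de Finetti measure. Both are proved by conditioning on $\nu$.

**Lemma 4.3 (Completeness).** *With probability at least $1-e^9n^2e^{-D/4}$, every value of multiplicity at least $9$ in $H_n$ is $(D/2)$-pinned.*

*Proof.* Let $G=\sum_{i:\,c_i\ge9}\exp(2\sqrt{c_i}\,|\xi_i|)$. Condition on $\nu$. Almost surely, only atoms contribute to $G$.

Fix an atom of mass $\vartheta$ and an integer $9\le l\le n$, and put $x=\log(n\vartheta/l)$. Chernoff's bound shows that the atom has multiplicity $l$ with probability at most $e^{-l\psi(x)}$. For $y\ge-1$,
$$\sup_x\,(yx-\psi(x))=(1+y)\log(1+y)-y\le y^2.$$
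Taking $s=2\sqrt l+1\le l$, we obtain $s|x|-l\psi(x)\le s^2/l\le9$. Since $1\le n\vartheta e^{|x|}$, this atom and multiplicity contribute at most $e^9n\vartheta$ to $\mathbb E[G\mid\nu]$. Summing gives $\mathbb EG\le e^9n^2$.

By Markov's inequality, $\mathbb E_\pi G\le e^{D/4}$ with the stated probability. On this event, with $f$ and $\lambda$ as in the previous proof, $f(\pm2\lambda)\le D/4$. Convexity gives $f(\pm\lambda)\le D/8$, and hence $f(\pm\lambda)\ge-f(\mp\lambda)\ge-D/8$. Therefore
$$\lambda g_i(\lambda e_i)\le f(2\lambda)-f(\lambda)\le\tfrac38D,\qquad \lambda g_i(-\lambda e_i)\ge f(-\lambda)-f(-2\lambda)\ge-\tfrac38D.\qquad∎$$

**Lemma 4.4 (Rare values).** *Let $\tau,K\ge1$ be integers, let $A>0$, and let $R_n$ be the set of reals with multiplicity less than $\tau$ in $H_n$. Then*
$$\mathbb P\{K_n\le K\text{ and }n\,p(R_n\mid H_n)>2\tau K+2A\}\le e^{-A}.$$

*Proof.* Let $S$ count the $t<n$ with $X_{t+1}\in R_t$, so that $S\le\tau K_n$. Given $\nu$ and the first $t$ terms, the event $X_{t+1}\in R_t$ has probability $\nu(R_t)$. Since $1-(1-e^{-1})z\le e^{-z/2}$ for $z\ge0$,
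$$\mathbb E\exp\Bigl(\tfrac12\sum_{t<n}\nu(R_t)-S\Bigr)\le1.$$
The sets $R_t$ decrease, so $\mathbb E\exp(n\nu(R_n)/2-\tau K_n)\le1$. By Jensen's inequality for $\pi$, we may replace $\nu(R_n)$ by $p(R_n\mid H_n)$. Markov's inequality finishes the proof. ∎

## 5. Proof of the Fast-Forwarding Theorem

### 5.1. Blocks

Fix $N$ and put $L=\lceil C_0\log N\rceil$, where $C_0\ge200$ is a sufficiently large absolute constant. At a histogram $c$ of size $n<N$, define
$$D=K(c)+L,\qquad I=\{i:c_i\ge D^{12}\},\qquad m=\min\{N-n,\lfloor n/D^{15}\rfloor\}.$$
Thus $D$ is larger than any absolute constant we need, $|I|\le D$, and $N+1\le e^{D/100}$.

Values in $I$ are *heavy*. All other reals, listed or not, are *light*. Write $\theta_*$, $u_*$ and $p_*(c')$ for the mass of the light values under $\nu$, $c/n$ and $p(\cdot\mid c')$. Note that $u_*\le D^{13}/n$.

We say that $c$ *passes* if three conditions hold:

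- $n\ge D^{15}$;
- the $D$-test accepts every heavy value;
- an approximation to $p_*(c)$ with error at most $1/n$ is at most $(D^{14}-1)/n$.

Until Section 5.5, assume that $c$ passes. Then $m\ge1$, the set $I$ is nonempty, and
$$mu_i\le D^{-15}c_i,\qquad mu_*\le D^{-2},\qquad m\,p_*(c)\le D^{-1}.\tag{2}$$
Put $V=D^{-2}\max_{i\in I}\lambda_i|\xi_i|$. Lemma 4.2 gives $\mathbb E_\pi e^{D^2V}\le2De^D\le e^{2D}$. Using Jensen's inequality and $\lambda_i\ge\max\{D^6,\sqrt{c_i}/2\}$, we obtain
$$\mathbb E_\pi e^{sV}\le e^{2s/D}\quad(0\le s\le D^2),\qquad |\xi_i|\le\frac{2D^2V}{\sqrt{c_i}},\qquad|\xi_i|\le V.\tag{3}$$

A *block* consists of further draws, continued until $m$ have been made or a light value appears. For $a\in\mathbb N^I$, the next $|a|$ draws have histogram $a$ with conditional probability
$$q(a)=\binom{|a|}{a}\mathbb E_\pi\theta^a=\binom{|a|}{a}u^a\,e^{F(a)}.\tag{4}$$
The outcome of a block is therefore of one of two kinds:

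- a *full* outcome $a$, where $|a|=m$, with probability $q(a)$;
- an *interrupted* outcome $(a,x)$, where $|a|<m$ and $x$ is light, with law $q(a)\,p(dx\mid c+a)$.

A vector $a\in\mathbb N^I$ with $|a|\le m$ is *regular* if
$$\bigl|a_i-|a|u_i\bigr|\le D^{-3}\sqrt{c_i}\quad\text{for all }i\in I,$$
and *irregular* otherwise.

### 5.2. Regular Outcomes

Let $a$ be regular. Draw $t$ and $\{U_i\}_{i\in I}$ independently and uniformly from $[0,1]$, and put $b_i=\lfloor ta_i+U_i\rfloor$. Let $b^{(i)}$ be $b$ with its $i$th coordinate replaced by $\lfloor ta_i\rfloor$. Define
$$Z=\sum_{i\in I}a_i\,g_i(b^{(i)}).$$

**Lemma 5.1.** *We have $\mathbb EZ=F(a)$. For every value of $t$ and the $U_i$, we have $|Z|\le1$ and $|g_i(b^{(i)})|\le1$ for all $i$. Moreover, $m\,p_*(c+a)\le1$.*

*Proof.* The function $t\mapsto\mathbb E[F(b)\mid t]$ is the multilinear interpolation of $F$, evaluated at $ta$. It is continuous and piecewise polynomial, and it runs from $0$ to $F(a)$. By (1), its derivative is $\mathbb E[Z\mid t]$ at all but finitely many $t$. Hence $\mathbb EZ=F(a)$.

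For the bounds, put
$$\Psi=D^{-9}\sum_{i\in I}c_i\,\xi_i^2e^{|\xi_i|},\qquad Y=D^{-2}+m\theta_*+\Psi+4V.$$
By (3), $\Psi\le4D^{-4}V^2e^V\le8D^{-4}e^{2V}$. So (2) and (3) give $\mathbb E_\pi Y=O(1/D)$.

Let $b\in\mathbb N^I$ be any vector within distance $1$, in each coordinate, of $ta$ for some $t\in[0,1]$. This includes $b=a$. Write $b=su+v$ with $s=t|a|\le m$. Regularity gives $|v_i|\le2D^{-3}\sqrt{c_i}$, and so $|\langle v,\xi\rangle|\le4V$ by (3). Since $u_ie^{\xi_i}=\theta_i$,
$$\langle u,\xi\rangle=u_*-\theta_*-\sum_iu_i\psi(\xi_i).$$
Together with (2), this yields
$$\langle b,\xi\rangle\le1+4V\qquad\text{and}\qquad|\langle b,\xi\rangle|\le Y.\tag{5}$$

Let $\mathbb E_b$ denote expectation under $e^{\langle b,\xi\rangle-F(b)}\pi$. Jensen's inequality gives $e^{F(b)}\ge e^{-\mathbb E_\pi Y}\ge\frac12$. Thus $\mathbb E_bf\le2e\,\mathbb E_\pi[e^{4V}f]$ for all $f\ge0$. By (2) and (3),
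$$\begin{aligned}
\mathbb E_\pi[e^{4V}V]&\le\mathbb E_\pi e^{5V}-1=O(1/D),\\
\mathbb E_\pi[e^{4V}\Psi]&\le8D^{-4}\,\mathbb E_\pi e^{6V}=O(1/D),\\
m\,\mathbb E_\pi[e^{4V}\theta_*]&\le e^4m\,p_*(c)+N\,\mathbb E_\pi[e^{4V};V>1]\le e^4/D+Ne^{4+2D-D^2}=O(1/D).
\end{aligned}$$
The last line uses $4V\le4+D^2(V-1)$ for $V>1$. As $D$ is large, we conclude that
$$\mathbb E_b[Y+2\Psi]\le1.\tag{6}$$
Taking $b=a$ gives $m\,p_*(c+a)=m\,\mathbb E_a\theta_*\le1$.

Now let $b$ be the vector in the definition of $Z$. Each $b^{(i)}$ is $b$ or $b-e_i$, and
$$g_i(b)=\log\mathbb E_be^{\xi_i},\qquad g_i(b-e_i)=-\log\mathbb E_be^{-\xi_i}.$$
In either case, Jensen's inequality and $\log y\le y-1$ give
$$|g_i(b^{(i)})-\mathbb E_b\xi_i|\le\mathbb E_b[\xi_i^2e^{|\xi_i|}].\tag{7}$$
In particular, $|g_i(b^{(i)})|\le\mathbb E_b[V+\Psi]\le1$.

Finally, regularity and $c_i\ge D^{12}$ imply $a_i\le2D^{-9}c_i$. Multiply (7) by $a_i$, sum over $i$, and apply (5) to $a$. By (6),
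$$|Z|\le\mathbb E_b|\langle a,\xi\rangle|+2\,\mathbb E_b\Psi\le\mathbb E_b[Y+2\Psi]\le1.\qquad∎$$

The vectors $b^{(i)}$ are determined after reading $O(\log N)$ bits of $t$ and of each $U_i$, on average. The probabilities $p_i(c+b^{(i)})$ are at least $1/(en)$, so $Z$ can then be computed to $k$ bits in time $(D+k)^{O(1)}$. By Lemma 3.2, we can flip a coin with heads probability $e^{F(a)-1}$ in expected time $D^{O(1)}$.

### 5.3. Irregular Outcomes

**Lemma 5.2.** *If $a$ is irregular, then $q(a)\le e^{-D^2}$.*

*Proof.* Let $j=|a|$, and choose $i$ at which regularity fails. By (3), $\pi\{V>2\}\le e^{2D-2D^2}$.

Suppose that $V\le2$. Then $|\xi_i|\le4D^2/\sqrt{c_i}\le1$, and (2) gives
$$j\,|\theta_i-u_i|\le8D^{-13}\sqrt{c_i},\qquad j\theta_i\le3D^{-15}c_i.$$
Hence $|a_i-j\theta_i|\ge s$, where $s=\frac12D^{-3}\sqrt{c_i}\ge\frac12D^3$. By Bernstein's inequality, a $\mathrm{Binomial}(j,\theta_i)$ variable equals $a_i$ with probability at most
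$$2\exp\Bigl(-\min\Bigl\{\frac{s^2}{4j\theta_i},\frac{3s}4\Bigr\}\Bigr)\le2e^{-3D^3/8}.$$
Thus $q(a)\le e^{2D-2D^2}+2e^{-3D^3/8}\le e^{-D^2}$. ∎

### 5.4. Sampling a Block

**Proposition 5.3.** *If $c$ passes, then the outcome of a block can be sampled exactly in expected time $D^{O(1)}$.*

*Proof.* Put
$$\rho=2^{-D^2},\qquad \Lambda=(m+1)^{|I|}\le e^{D^2/100},\qquad \kappa=\frac{(1-\rho)\Lambda}{2e\rho}\le e^{D^2}.$$
We repeat independent trials until one returns an outcome. A trial is *fast* with probability $1-\rho$, and *slow* otherwise.

*Fast trial.*

1. With probability $\frac12$ put $j=m$. Otherwise choose $j$ uniformly from $\{0,\dots,m-1\}$.
2. Sample the histogram $a$ of $j$ independent draws from $c/n$. Fail unless all of them are heavy and $a$ is regular.
3. Flip a coin with heads probability $e^{F(a)-1}$, and fail on tails.
4. If $j=m$, return $a$. If $j<m$, return $(a,x)$ with $x$ light according to the measure $m\,p(dx\mid c+a)$, and fail with the remaining probability.

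The measure in step 4 has mass at most $1$, by Lemma 5.1. To sample it, we choose among the listed light values, "unlisted", and failure, and call (S) if needed.

*Slow trial.*

1. Choose $a$ uniformly from $\{0,\dots,m\}^I$. Fail unless $|a|\le m$ and $a$ is irregular.
2. Flip a coin with heads probability $\kappa q(a)$, and fail on tails. This probability is at most $1$ by Lemma 5.2.
3. If $|a|=m$, return $a$. Otherwise draw $x$ from $p(\cdot\mid c+a)$, and return $(a,x)$ if $x$ is light.

By (4), a trial returns each outcome with regular $a$ with $(1-\rho)/(2e)$ times its true probability. For irregular $a$ the factor is $\rho\kappa/\Lambda$, which is the same number. So the sampler is exact, and it needs fewer than six trials on average.

A fast trial takes expected time $D^{O(1)}$. In a slow trial, $q(a)$ is a multinomial coefficient times a product of at most $N$ predictive probabilities, so the expected time is $(ND)^{O(1)}$. Since $N\le e^D$, we have $\rho\,(ND)^{O(1)}=O(1)$. ∎

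### 5.5. Counting the Steps

*Proof of Theorem 2.2.* Start with the empty histogram. While its size is less than $N$, take one *step*: sample a block if the current histogram passes, and otherwise make one draw from the urn.

Each step has the correct conditional distribution. So the histograms visited can be realized as the values of the Markov chain $\{H_n\}$ at an increasing sequence of stopping times ending at $N$. In particular, the output has the distribution of $H_N$.

Given the past, a step has expected cost at most $D^{C'}$ for a constant $C'$. Moreover, $D\le\bar D:=K_N+L$ throughout. There are four kinds of steps.

*Single draws with $n<D^{15}$.* There are at most $\bar D^{15}$ of these.

*Interrupted blocks.* Each ends by drawing a value whose multiplicity is less than $\bar D^{12}$. There are therefore at most $K_N\bar D^{12}$ of these.

*Full blocks.* Each either reaches $N$ or multiplies $n$ by at least $1+1/(2\bar D^{15})$. There are $O(\bar D^{15}\log N)$ of these.

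*Single draws with $n\ge D^{15}$.* Fix $n$ and $K$, and put $D=K+L$. Apply Lemma 4.3, and Lemma 4.4 with $\tau=D^{12}$ and $A=D$. Since $2\tau K+2D\le D^{14}-2$, the probability that $K_n=K$ and $n\ge D^{15}$ but $H_n$ does not pass is at most $e^9N^2e^{-D/4}+e^{-D}$. Multiply by $D^{C'}$ and sum over $n<N$ and $K$. As $N\le e^{D/100}$, the total expected cost of these steps is $O(\sum_DD^{C'}e^{-D/5})=O(1)$.

The expected running time is thus $O(\mathbb E\bar D^{C'+16})$. ∎

## 6. Proof of the Efficient de Finetti Theorem

### 6.1. Sparse Sequences

*Proof of Corollary 2.4.* Take $\tilde\nu=H_N/N$. Condition on $\nu$, with atom masses $\theta_x$ and continuous mass $\beta$. Then
$$d_{\rm TV}(\tilde\nu,\nu)=\beta+\sum_x(\theta_x-\tilde\nu\{x\})_+.$$
Each summand has conditional mean at most $\sqrt{\theta_x\min\{\theta_x,1/N\}}$. By the Cauchy–Schwarz inequality,
$$\mathbb E[d_{\rm TV}(\tilde\nu,\nu)\mid\nu]^2\le\beta+\sum_x\min\{\theta_x,1/N\}\le\frac{2\,\mathbb E[K_N\mid\nu]}N.$$
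Hence $\mathbb E\,d_{\rm TV}(\tilde\nu,\nu)\le\sqrt{2\mathbb EK_N/N}$.

Also, $(X_1,\dots,X_M)$ is distributed as $M$ draws without replacement from $H_N$. These are within total variation distance $M^2/(2N)$ of draws with replacement [8]. Both claims follow from Theorem 2.2 with $N=2^{3k+O(1)}$. ∎

### 6.2. Finite Alphabets

For an exact sampler we must know with certainty that later draws will not move the frequencies much. Assume $d\ge2$, write $\|\cdot\|$ for the maximum norm, and define
$$n_j=16^j,\qquad z_j=H_{n_j}/n_j,\qquad B_j=\{\|z_{j+1}-z_j\|>2^{-j}\}.$$
Let $j_0=C_1\lceil\log_2d\rceil$, where $C_1$ is a sufficiently large constant. Let $T$ be the least $t\ge j_0$ such that no $B_j$ with $j\ge t$ occurs. Since $z_j\to\theta$ a.s.,
$$\|\theta-z_j\|\le2^{1-j}\quad\text{for all }j\ge T.\tag{8}$$
For $j\ge j_0$ and $c$ of positive probability, put
$$h_j(c)=\mathbb P[T\le j\mid H_{n_j}=c],\qquad\beta_j=\exp\bigl(-2^j/(200d)\bigr).$$

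**Lemma 6.1.** *Let $j\ge j_0$.*

1. *$\mathbb P\{T>j\}\le\beta_j$.*
2. *$h_j(c)$ can be computed to within $2^{-k}$ in time $(n_j+k)^{O(d)}$.*
3. *There is a test, taking time $(dj)^{O(1)}$, that accepts $H_{n_j}$ with probability at least $1-\beta_j$, and that accepts $c$ only if $h_j(c)\ge1-\beta_j$.*

*Proof.* Put $\gamma_l=2d\exp(-4^l/32)$. By Hoeffding's inequality, $\mathbb P\{\|z_l-\theta\|>2^{-l}/8\}\le\gamma_l$. If $\|z_l-\theta\|\le2^{-l}/4$ for all $l\ge j$, then $T\le j$. So $\mathbb P\{T>j\}\le\sum_{l\ge j}\gamma_l\le2\gamma_j\le\beta_j$, which is (1).

Now condition on $\theta$ and on $H_{n_j}=c$. For $l\ge j$, Hoeffding's inequality shows that, except with probability $\gamma_l$,
$$\|z_l-\theta\|\le16^{j-l}\|z_j-\theta\|+2^{-l}/8.\tag{9}$$
If $l\ge2j+1$, the right side is at most $2^{-l}/4$, whatever $c$ and $\theta$ may be. To compute $h_j(c)$ to $k$ bits, we may therefore ignore all $B_l$ with $l\ge l_*$, for some $l_*=O(j+\log(k+1))$. What remains is a sum over the transitions of $\{H_n\}$ up to time $n_{l_*}=(n_j+k)^{O(1)}$. Dynamic programming evaluates it in time $(n_j+k)^{O(d)}$. This proves (2).

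For (3), put $\varepsilon=2^{-j}/(8d)$ and $D=2^j/(32d)$. Run the $D$-test on each symbol $i$ with $u_i>\varepsilon$. These symbols satisfy $c_i\ge9$ and $1\le D\le\lambda_i$. By Lemma 4.3, all are accepted except with probability $e^9n_j^2e^{-D/4}\le\beta_j$.

Suppose all are accepted. Since $\lambda_i/u_i\ge\sqrt{n_j}/2$, Lemma 4.2 gives
$$\pi\{\theta_i<u_i-\varepsilon\}\le\pi\{\xi_i<-\varepsilon/u_i\}\le e^{D-\lambda_i\varepsilon/u_i}\le e^{-D}.$$
For the untested symbols, $\theta_i\ge u_i-\varepsilon$ trivially. Both $\theta$ and $u=z_j$ sum to $1$. So $\|z_j-\theta\|\le d\varepsilon=2^{-j}/8$, except with posterior probability $de^{-D}$. By (9), $1-h_j(c)\le de^{-D}+2\gamma_j\le\beta_j$. ∎

**Lemma 6.2.** *For $j\ge j_0$, one can flip a coin with heads probability $h_j(c)$. When $c$ is distributed as $H_{n_j}$, the expected time is $(dj)^{O(1)}$.*

*Proof.* Let $\ell=\lfloor2^j/(200d)\rfloor$, so that $\beta_j\le2^{-\ell}$. Run the test of Lemma 6.1. If it rejects, flip the coin using Lemmas 6.1(2) and 3.2(1). If it accepts, return heads at once with probability $1-2^{-\ell}$, which takes $O(1)$ random bits on average. Otherwise use the same two lemmas to flip a coin with heads probability $1-2^\ell(1-h_j(c))$.

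The expensive branches take expected time $n_j^{O(d)}$ and are entered with probability at most $\beta_j+2^{-\ell}$. Since $d\le2^{j/C_1}$ and $C_1$ is large, their contribution is $O(1)$. ∎

*Proof of Theorem 2.3.* Given any histogram $c$ of positive probability, the remaining terms are exchangeable and have the urn $c'\mapsto p(\cdot\mid c+c')$. Calls to this urn cost more by a factor polynomial in $\log(|c|+2)$. So the claim about posteriors follows from the first claim. By Theorem 2.2, it also follows that we can sample $H_{n_{j+1}}$ given $H_{n_j}=c$ in expected time $(dj)^{O(1)}$, uniformly in $c$.

*Stage one: sampling $(T,H_{n_T})$.* Sample $c$ with the distribution of $H_{n_{j_0}}$, and flip a coin with heads probability $h_{j_0}(c)$. On heads, return $(j_0,c)$.

Tails has probability $\alpha=\mathbb P\{T>j_0\}\le\beta_{j_0}$. In that case, discard $c$ and sample $(T,H_{n_T})$ from its conditional distribution given $T>j_0$. For $t>j_0$, the Markov property gives
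$$\mathbb P\{T=t,\ H_{n_t}=c\}=\mathbb P\bigl(B_{t-1}\cap\{H_{n_t}=c\}\bigr)\,h_t(c).$$
By Lemma 6.1(1), all of these masses except a total of $2^{-k}$ have $n_t\le(n_{j_0}+k)^{O(1)}$. As in Lemma 6.1(2), they can be computed with total error $O(2^{-k})$ in time $(n_{j_0}+k)^{O(d)}$.

We increase $k$ until $\alpha$ is known to within a factor of $2$, normalize, and apply Lemma 3.2(1). This takes expected time $(n_{j_0}+\log(1/\alpha))^{O(d)}$. The product of this quantity with $\alpha$ is $O(1)$, because $\log(1/\alpha)\ge2^{j_0}/(200d)$ and $C_1$ is large. So stage one takes expected time $d^{O(1)}$.

*Stage two: sampling the later histograms.* Suppose that $j\ge T$ and $H_{n_j}=c$. Propose $c'$ from the distribution of $H_{n_{j+1}}$ given $H_{n_j}=c$. Reject it if the pair $(c,c')$ violates the bound $\|z_{j+1}-z_j\|\le2^{-j}$. Otherwise accept it with probability $h_{j+1}(c')$. Repeat until a proposal is accepted.

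By the Markov property, the accepted $c'$ has the conditional distribution of $H_{n_{j+1}}$ given $T$ and all histograms sampled so far. Each attempt succeeds with probability $h_j(c)$.

Let $w_j(c)$ be the expected cost of one attempt. The expected cost of level $j$ is
$$\sum_{c:\,h_j(c)>0}\mathbb P\{T\le j,\ H_{n_j}=c\}\,\frac{w_j(c)}{h_j(c)}\le\mathbb E\,w_j(H_{n_j}).$$
On the right, the proposal is distributed as $H_{n_{j+1}}$, with no conditioning. By Lemma 6.2, this expectation is $(dj)^{O(1)}$.

The sampled pair $(T,\{z_j\}_{j\ge T})$ has exactly the true distribution. Hence $\tilde\theta=\lim_jz_j$ is distributed as $\theta$. We output $y_k=z_{\max\{k+1,T\}}$, and (8) gives $\|y_k-\tilde\theta\|\le2^{-k}$. ∎

## 7. Exchangeability in Probabilistic Programs

### 7.1. Code Transformations

A direct implementation of an urn updates its counts after every draw. Freer and Roy [13] replace it by a program that draws one uniform real, the *seed*, and returns a procedure that only reads the seed. We can now bound the cost of such a program.

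**Corollary 7.1.** *A polynomial-time urn for an exchangeable sequence on $d$ symbols can be transformed into a mutation-free program of this form. The infinite sequence of returned values has exactly the original distribution. Each call takes expected time $d^{O(1)}$, averaged over the seed.*

*Proof.* The bits of the seed drive the algorithm of Theorem 2.3, and so determine $\tilde\theta$. Each call draws its own uniform variable $U$. It recomputes $y_1,y_2,\dots$ from the seed until it can locate $U$ among the partial sums of $\tilde\theta$, and returns the corresponding symbol. Given the seed, the calls are i.i.d. with law $\tilde\theta$. For almost every seed, $y_k$ is needed with probability $O(d^22^{-k})$. The expected time is therefore at most $\sum_kd^22^{-k}(dk)^{O(1)}=d^{O(1)}$. ∎

The calls can thus be made in parallel, with no communication.

### 7.2. Limits of Black-Box Transformations

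*Exchangeability is needed.* For $t<N$, consider the rule that returns $1$ when $|c|=t$ and $0$ otherwise. Its $N$-step histogram differs from that of the rule that always returns $0$. An algorithm making at most $N/10$ calls on average to the latter rule will, for some $t$, ask about size $t$ with probability at most $1/10$. So simulating arbitrary count-based rules requires $\Omega(N)$ calls.

*Predictive probabilities are needed.* Suppose the urn can only be sampled. One copy of $H_N$ distinguishes i.i.d. coins of bias $\frac12$ from coins of bias $\frac12+10/\sqrt N$, and this requires $\Omega(N)$ flips.

*The number of distinct values matters.* This remains so even when only one real number is wanted.

**Proposition 7.2.** *For each $M\ge3$, there are two exchangeable sequences with continuous directing random measures such that:*

1. *their urns agree on all histograms with at most $M-2$ distinct values;*
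2. *the possible values of $\nu[0,\frac12]$ for the first are at distance at least $M^{-2}$ from those for the second.*

*Consequently, no black-box algorithm samples $\nu[0,\frac12]$ to $k$ bits in expected time $2^{o(k)}$ for all urns.*

*Proof.* Let $\vartheta=(1+\cos(l\pi/M))/2$. For the first sequence, $l$ is uniform on the even residues modulo $2M$. For the second, it is uniform on the odd residues. Let $\nu$ spread mass $\vartheta$ uniformly on $[0,\frac12]$ and mass $1-\vartheta$ uniformly on $(\frac12,1]$. The two supports of $\vartheta$ are at distance at least $\sin^2(\pi/2M)\ge M^{-2}$.

A trigonometric polynomial of degree less than $M$ has the same average over any $M$ equally spaced points. So the two laws of $\vartheta$ have the same moments of order less than $M$. These moments determine the predictive distribution after at most $M-2$ distinct observations. Histograms with repeated values have probability zero, and we let both urns ignore multiplicities.

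Run an algorithm on the two urns with the same randomness. The runs coincide until it submits a list of at least $M-1$ values. If it is accurate to within $M^{-2}/3$ with probability $\frac23$ on both urns, it must submit such a list with probability at least $\frac13$. ∎

### 7.3. Partial Exchangeability and Other Data Structures

Consider finitely many sequences on finite alphabets, whose joint distribution is invariant under permuting each sequence separately. Suppose that the next term of each can be predicted in polynomial time from all the histograms. Given the histograms of the others, each sequence is exchangeable. Theorem 2.2 therefore fast-forwards them exactly, one after another.

For exchangeable arrays, no analogue of Corollary 7.1 holds for general computable distributions, since even a computable representation may fail to exist [1].

We leave two questions open. For sparse sequences with infinitely many atoms, our histograms are exact, but the measure in Corollary 2.4 only approximates $\nu$. Does Theorem 2.3 extend to this case? And what is the least exponent of $K_N$ in Theorem 2.2? It is at least $1$, since every distinct value must be obtained from the urn.
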